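\documentclass[reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cX}{\overline\Xi}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{From diffusion to reaction in degenerate landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kramers--Smoluchowski equation at high activation energy, for an enthalpy $H/\e$ that depends on any number of chemical variables and satisfies no non-degeneracy condition. For every continuous $H$, every exponential time scale and every initial measure, the solution is exponentially close in total variation to the solution of a finite reaction-diffusion system. The total reaction rates are capacities divided by masses.

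For every real-analytic $H$ we prove that these capacities have the form $\e^a|\log\e|^{O(1)}e^{-H^*/\e}$ with a real exponent $a$. Two polynomial examples show that the customary form of the Eyring--Kramers law fails in this generality. In the first, $a$ varies continuously with a coefficient of $H$. In the second, the prefactor contains an iterated logarithm.
\end{abstract}

\section{Introduction}

\subsection{Reaction rates and the shape of the landscape}

Kramers~\cite{Kr} modelled a unimolecular reaction as the passage of a Brownian particle from one well of an enthalpy $H/\e$ to another. Peletier, Savar\'e and Veneroni~\cite{PSV} let the particle also diffuse in physical space. They proved that, as $\e\to0$, its law converges weakly to a solution of the reaction-diffusion system for $A\rightleftharpoons B$. In their theorem $H$ is a smooth even double well on an interval, with non-degenerate extrema. The initial densities are bounded in $L^2$ of the invariant measure, and the chemical motion is accelerated by the factor $\e e^{1/\e}$.

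This paper addresses two questions. Does the emergence of a reaction-diffusion system depend on these assumptions? And what replaces $\e e^{1/\e}$ when the critical points of $H$ are degenerate? We answer the first for all continuous $H$. We answer the second, up to logarithmic factors, for all real-analytic $H$.

\subsection{The setup: enthalpy and diffusion}

The position $x$ and the chemical variable $\xi$ range over bounded connected Lipschitz domains $\Omega\subset\R^d$ and $\Xi\subset\R^n$. We fix an enthalpy $H\in C(\cX)$, a diffusivity $D\in L^\infty(\Xi)$ with $D\ge D_0>0$, and a number $h>0$. The acceleration $\tau_\e$ is any function with $\e\log\tau_\e\to h$. The Kramers--Smoluchowski equation is
\begin{equation}\label{KS}
\partial_t\rho_\e=D(\xi)\Delta_x\rho_\e+\tau_\e\operatorname{div}_\xi\bigl(e^{-H/\e}\nabla_\xi(e^{H/\e}\rho_\e)\bigr),\qquad\rho_\e(0)=\rho^0,
\end{equation}
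with no-flux boundary conditions. We write
\[
\dd\mu=e^{-H/\e}\dd\xi,\qquad \E(u,v)=\int_\Xi\nabla u\cdot\nabla v\dd\mu,\qquad\E(u)=\E(u,u),\qquad L=\log(1/\e),
\]
and we let $\A\ge0$ be the self-adjoint operator of $\E$ in $L^2(\mu)$. The backward equation $\partial_tU=D\Delta_xU-\tau_\e\A U$ maps bounded data to functions that are continuous on $\overline\Omega\times\cX$ for $t>0$, by the De Giorgi--Nash theorem. This defines $\rho_\e$ by duality for every finite signed measure $\rho^0$.

\subsection{Wells, masses and rates}

A \emph{well} is a connected component $U$ of a set $\{H<m+h\}\subset\cX$ such that $\min_UH=m$. Two wells that intersect are nested, so they have the same minimum and coincide. By uniform continuity there are finitely many wells $U_1,\dots,U_N$. Their minima $m_1,\dots,m_N$ may differ, and there may be infinitely many shallower local minima.

Choose a minimum point $z_i$ of $H$ in each $U_i$. Choose also a \emph{core} $B_i$, that is, a closed ball in $U_i\cap\Xi$ which is sufficiently small and close to $z_i$. Section~\ref{sec:wells} makes this precise, and the choice does not depend on $\e$. Let $\varphi_i$ minimize $\E$ among the functions equal to $1$ on $B_i$ and to $0$ on the other cores. We set
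\begin{equation}\label{rates}
Z_i=\mu(U_i),\qquad\gamma_i=\frac{\mu|_{U_i}}{Z_i},\qquad D_i=\int D\dd\gamma_i,\qquad k_{ij}=-\frac{\tau_\e}{Z_i}\E(\varphi_i,\varphi_j)\quad(i\ne j).
\end{equation}
All of these depend on $\e$. The $k_{ij}$ are nonnegative, and they define the system
\begin{equation}\label{RD}
\partial_tc_i-D_i\Delta c_i=\sum_{j\ne i}(k_{ji}c_j-k_{ij}c_i)\quad\text{in }\Omega,\qquad c_i(0)=\int_{\cX}\varphi_i(\xi)\,\rho^0(\,\cdot\,,\mathrm d\xi),
\end{equation}
with Neumann boundary conditions.

\subsection{Main result I: the reaction-diffusion system}

\begin{theorem}\label{th:1}
There are $c,q,C,\e_0>0$ such that, for all $\e<\e_0$, all finite signed measures $\rho^0$ and all $t>0$,
\[
\Bigl\|\rho_\e(t)-\sum_{i=1}^Nc_i(t)\otimes\gamma_i\Bigr\|_{TV}\le C\,(t+t^{-q})\,e^{-c/\e}\,\|\rho^0\|_{TV}.
\]
\end{theorem}

\begin{corollary}\label{cor:limit}
Let the initial data $\rho^0_\e$ be bounded in total variation. Suppose that $k_{ij}$ and $D_i$ converge as $\e\to0$, and that $\gamma_i$ and $c_i(0)$ converge weakly-$*$. Then for every $t>0$ the measures $\rho_\e(t)$ converge weakly-$*$ to $\sum_i\bar c_i(t)\otimes\lim\gamma_i$, where $\bar c$ solves \eqref{RD} with the limiting coefficients and data.
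\end{corollary}

\begin{remark}
In the setting of~\cite{PSV} we have $h=1$ and $N=2$. There $-\E(\varphi_1,\varphi_2)$ is the reciprocal of $\int e^{H/\e}$ over the interval between the cores, and Laplace's method gives $k_{12}=k_{21}\to\pi^{-1}\sqrt{|H''(0)|H''(1)}$. The $L^2$ bound on the data leaves vanishing mass near $\xi=0$, so the $c_i(0)$ converge. Corollary~\ref{cor:limit} thus gives the convergence stated in~\cite[Theorem 1]{PSV}.
\end{remark}

\subsection{Main result II: the time scale of an analytic enthalpy}

Let $A$ and $B$ be the unions of two disjoint nonempty families of cores. Their capacity and their communication height are
\[
\Capa_\e(A,B)=\min\{\E(u):u|_A=0,\ u|_B=1\},\qquad H^*=\inf_{\text{paths from $A$ to $B$}}\ \max H .
\]
The total rate $\sum_jk_{ij}$ at which species $i$ reacts equals $\tau_\e\Capa_\e(B_i,\bigcup_{j\ne i}B_j)/Z_i$.

From here on, \emph{subanalytic} means globally subanalytic. The next theorem applies, for instance, whenever $\Xi$ is a ball or a box and $H$ is real-analytic near $\cX$.

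\begin{theorem}\label{th:2}
Let $\Xi$ be subanalytic, and let $H$ be Lipschitz and subanalytic on $\cX$. Then there are $a\in\R$ and $C>0$ such that, for small $\e$,
\[
\e^aL^{-C}\le e^{H^*/\e}\Capa_\e(A,B)\le\e^aL^{C}.
\]
\end{theorem}

The masses are well understood. By~\cite{CLR}, the volume of $U_i\cap\{H\le m_i+s\}$ is asymptotic to a constant times $s^{\lambda}|\log s|^{b}$, with $\lambda\in\mathbb Q$ and $b\in\mathbb N$. Hence
\begin{equation}\label{mass}
Z_i\sim C\e^{\lambda}L^{b}e^{-m_i/\e}.
\end{equation}
So if $N\ge2$, the acceleration at which species $i$ reacts at total rate $1$ is $\e^{\lambda-a}L^{O(1)}e^{(H^*-m_i)/\e}$.

\subsection{Main result III: two anomalous time scales}

In view of \eqref{mass} it is natural to expect that capacities also behave like $C\e^aL^be^{-H^*/\e}$, with $a$ rational and $b$ an integer. This is false. In both examples below there are exactly two wells, $H^*=0$, and the origin is the only critical point that is not a global minimum. We centre the cores at minimum points, symmetrically.

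\begin{theorem}\label{th:3}
\emph{(a)} Let $0<\theta<1$, $\Xi=(-1,1)\times(-2,2)$, $h=27\theta^4/256$ and
\[
H(y,z)=(z^2-y^3)^2-\theta y^6+y^8 .
\]
Then
\[
\Capa_\e(B_1,B_2)\sim C_\theta\,(\e L^7)^{\frac{1-2\theta}{12}},\qquad
C_\theta=6^{\frac{5(1-2\theta)}{12}}\Bigl(\frac{\sqrt\pi}4\Bigr)^{1-\theta}\Bigl(\frac2\pi\Bigr)^{\theta/2}\frac{\Gamma(1-\theta)}{\Gamma(\theta)} .
\]
For $\tau_\e=\e^{(11+2\theta)/12}L^{7(2\theta-1)/12}e^{h/\e}$ the rates $k_{12}=k_{21}$ converge to $\pi^{-1}C_\theta\sqrt{24\theta}\,(3\theta/4)^{7/4}$.

\emph{(b)} Let $\Xi=(-1,1)\times\{z\in\R^4:|z|<2\}\times(-1,1)$, $h=5^5/6^6$ and
\[
H(y,z,w)=p^4+y^2p^2w^2+w^8-y^{10}+y^{12},\qquad p=|z|^2-y^2 .
\]
Then $\Capa_\e(B_1,B_2)\asymp\e^{1/2}/\log L$. Consequently, for every $\tau_\e=\e^aL^be^{h/\e}$ with $a,b\in\R$, the rates tend to $0$ or to $\infty$.
\end{theorem}

Thus the exponent in Theorem~\ref{th:2} can be irrational, already for a polynomial in two variables. Moreover, the factor $L^{O(1)}$ cannot in general be replaced by a constant times a power of $L$.

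\subsection{Structure of the proof}

For Theorem~\ref{th:1} we show that a bounded solution of the backward equation is uniformly close to a combination of the $\varphi_i$. Testing with $\varphi_i$ then gives the reduced system.

Theorem~\ref{th:2} rests on a geometric formula (Theorem~\ref{th:dist}). Up to powers of $L$, the capacity is the inverse square of a weighted distance from $A$ to $B$. The weight is built from a Lipschitz stratification of the graph of $H$. Such a stratification carries many vector fields whose flows almost preserve $H$, and we use them twice. They spread a single path into a family of paths that carries a large current. They also reduce the distance to a minimum over a finite-dimensional family of paths, which can be analysed by resolution of singularities.

\subsection{Discussion}

\emph{Earlier work on the limit system.} Other proofs of the one-dimensional limit appear in~\cite{HN,AMPSV,ET}. Seo and Tabrizian~\cite{ST} treat several non-degenerate wells of equal depth in $\R^n$, with bounded well-prepared data and weak convergence. For Morse potentials without the spatial variable, Michel and Zworski~\cite{MZ} obtain exponentially small $L^2$ errors uniformly in time, and Landim, Lee and Seo~\cite{LLS} describe all time scales, even with a non-reversible drift. These three papers work on $\R^n$, whereas our chemical domain is bounded, as in~\cite{PSV}. The new features of Theorem~\ref{th:1} are that $H$ is only continuous and that the exponential bound holds in total variation for all data.

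\medskip
\emph{Earlier work on the prefactor.} Sharp asymptotics are known for Morse potentials~\cite{BEGK,BGK}, for various degenerate normal forms~\cite{BG,AJV,De}, for Morse--Bott potentials~\cite{ABM}, and for arbitrary analytic wells separated by a non-degenerate saddle~\cite{WZ}. The formula of Avelin, Julin and Viitasaari~\cite{AJV} also involves a weighted distance. It requires $H$ to be, near each saddle, approximately a convex function of $n-1$ variables minus a convex function of the remaining one. For general landscapes the results we know of give the exponential order, at best with polynomial upper and lower bounds~\cite{HKS,LNV}. We have not found the existence of the exponent $a$, or either phenomenon of Theorem~\ref{th:3}, in the literature.

\medskip
\emph{Borrowed ideas.} The description of rates by equilibrium potentials is due to Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK,BGK}; see~\cite{Eck} for non-Morse potentials. Poincar\'e inequalities along low paths come from~\cite{HKS}. The near-constancy of solutions in a well is the classical levelling property, used also in~\cite{ET,ST,LLS}. Bounding a capacity by a metric from above and by a family of curves from below is the method of extremal length. Lipschitz stratifications are due to Mostowski and Parusi\'nski~\cite{Mo,Pa88,Pa94}. The shortcuts in Lemma~\ref{le:link} follow the treatment of the unweighted inner distance by Kurdyka and Orro~\cite{KO}.

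\medskip
\emph{The origin of irrational exponents.} In Theorem~\ref{th:3}(a) the two wells reach the saddle through thin tangent valleys. Moving away from the origin makes it easier to travel along a valley and harder to cross the ridge between them. The two costs balance where $|H|$ is of order $\e L$. There $e^{-H/\e}$ is itself a power of $\e$, with an exponent that depends on $\theta$.

\medskip
\emph{What remains open.} We do not obtain an asymptotic equivalent of the capacity for every analytic $H$. One may ask whether it is always a constant times $e^{-H^*/\e}$ times a finite product of real powers of $\e,L,\log L,\dots$. For $N\ge3$, Theorem~\ref{th:2} controls the total rates, and we make no claim about each $k_{ij}$ separately.

\subsection{Plan of the paper}

Section~\ref{sec:red} proves Theorem~\ref{th:1}. Section~\ref{sec:dist} establishes the distance formula, and Section~\ref{sec:exp} deduces Theorem~\ref{th:2} from it. The examples are treated in Section~\ref{sec:ex}. Throughout, $\e$ is small, and $c,C$ are positive constants independent of $\e$.

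\section{Reduction to finitely many species: proof of Theorem~\ref{th:1}}\label{sec:red}

\subsection{Geometry of the wells}\label{sec:wells}

We write $\bar u_i$ for the Lebesgue mean of $u$ over $B_i$.

\begin{lemma}\label{le:poinc}
There are $h'\in(0,h)$ and a finite cover of $\cX$ by relatively open sets $O$ with the following property. Each $O$ lies in a connected set $G_O$ that contains a neighbourhood of some $z_i$, and $H\le\inf_OH+h'$ on $G_O$. If $B_i$ lies in this neighbourhood, then
\begin{equation}\label{poinc}
\int_O|u-\bar u_i|^2\dd\mu\le Ce^{h'/\e}\int_{G_O}|\nabla u|^2\dd\mu\qquad\text{for all }u\in H^1(\Xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the component of $\{H<H(\xi)+h\}$ containing a given point $\xi$. Since $H=H(\xi)+h$ on the relative boundary of $U$, the minimum of $H$ over $U$ is attained. A minimum point lies in a well $U_i\subset U$, so a path in $U$ joins $\xi$ to $z_i$.

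Cover this path by a finite chain of overlapping Lipschitz patches, the first being a neighbourhood $O$ of $\xi$. Take them so small that their union $G_O$ satisfies $\sup_{G_O}H<\inf_OH+h$. A finite subcover determines $h'$. The unweighted Poincar\'e inequality on $G_O$ gives \eqref{poinc}.
\end{proof}

Put $g=h-h'$ and $\omega=e^{-g/(5\e)}$. Let $\eta$ be a small multiple of $g$, the factor depending only on $n$. We require the doubled cores $2B_i$ to lie in $U_i\cap\Xi$ and in the neighbourhoods of Lemma~\ref{le:poinc}, and to satisfy $H\le m_i+\eta$. Then
\[
ce^{-(m_i+\eta)/\e}\le Z_i\le Ce^{-m_i/\e},\qquad e^{(h-\eta)/\e}\le\tau_\e\le e^{(h+\eta)/\e}.
\]
Fix Lipschitz functions $0\le\chi_i\le1$, supported in $U_i$ and equal to $1$ on $U_i\cap\{H\le m_i+h-\eta\}$. Truncation and uniqueness give $0\le\varphi_i\le1$ and $\sum_i\varphi_i=1$. Hence
\begin{equation}\label{ratebound}
\E(\varphi_i)\le\E(\chi_i)\le Ce^{-(m_i+h-\eta)/\e},\qquad\sum_{j\ne i}k_{ij}=\frac{\tau_\e\E(\varphi_i)}{Z_i}\le Ce^{3\eta/\e}.
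\end{equation}

Suppose that $v\ge0$ on $B_i$ and $v\le0$ on the other cores. For $s>0$, the truncation of $\varphi_i+sv$ to $[0,1]$ competes with $\varphi_i$, so $\E(v,\varphi_i)\ge0$. Taking $v=-\varphi_j$ shows that $k_{ij}\ge0$. Comparing a general $v$ with multiples of $2\varphi_i-1$ gives
\begin{equation}\label{flux}
|\E(v,\varphi_i)|\le2\,\E(\varphi_i)\max_j\sup_{B_j}|v| .
\end{equation}

\subsection{Estimates in the chemical variable}

We use two standard tools. The first is the Caccioppoli inequality: if $\E(u,\zeta^2u)=\int f\zeta^2u\dd\mu$, then
\begin{equation}\label{cacc}
\int\zeta^2|\nabla u|^2\dd\mu\le2\int\zeta^2|fu|\dd\mu+4\int u^2|\nabla\zeta|^2\dd\mu .
\end{equation}
The second follows from Nash's inequality on $\Xi$ and the bound $|H|\le C$; see~\cite{Da}:
\begin{equation}\label{ultra}
\|e^{-t\A}\|_{L^2(\mu)\to L^\infty}\le Ce^{C/\e}(1+t^{-n/4}).
\end{equation}
By domination, \eqref{ultra} persists if we add a nonnegative potential or Dirichlet conditions on the cores. Let $H^1_\circ$ be the space of $H^1$ functions that vanish on all cores, and put $b_i(u)=Z_i^{-1}\int u\varphi_i\dd\mu$.

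\begin{lemma}\label{le:level}
\emph{(a)} If $|f|\le1$, and $w\in H^1_\circ$ solves $\E(w,v)=\int fv\dd\mu$ for all $v\in H^1_\circ$, then $|w|\le Ce^{(h'+\eta)/\e}$.

\emph{(b)} $\int|\varphi_i-1_{U_i}|\dd\mu\le C\omega Z_i$.

\emph{(c)} If $|u|\le1$ and $|\tau_\e\A u|\le\Lambda$ with $\Lambda\ge1$, then
\[
\int|u-b_i(u)|\dd\gamma_i\le C\Lambda\omega,\qquad\Bigl|u-\sum_ib_i(u)\varphi_i\Bigr|\le C\Lambda\omega\quad\text{on }\Xi .
\]
\end{lemma}

\begin{proof}
(a) By \eqref{poinc}, the first eigenvalue of $\E$ on $H^1_\circ$ is at least $\lambda=ce^{-h'/\e}$. The associated semigroup contracts $L^\infty$. By \eqref{ultra}, its norm on $L^\infty$ is also at most $Ce^{C/\e-\lambda(t-1)}$ for $t\ge1$. Integrating the smaller of the two bounds over $t$ gives $|w|\le C/(\e\lambda)$.

(b) Take $f=\operatorname{sign}(\varphi_i-\chi_i)$ in (a). Since $\varphi_i-\chi_i\in H^1_\circ$ and $\E(w,\varphi_i)=0$,
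\[
\int|\varphi_i-\chi_i|\dd\mu=-\E(w,\chi_i).
\]
Apply \eqref{cacc} to $w$, with a fixed $\zeta$ that equals $1$ on the support of $\nabla\chi_i$ and is supported in $\{H\ge m_i+h-2\eta\}$. With (a) and the Cauchy--Schwarz inequality, this gives
\[
|\E(w,\chi_i)|\le Ce^{(h'+\eta)/\e}e^{-(m_i+h-2\eta)/\e}\le Ce^{(4\eta-g)/\e}Z_i.
\]
Finally, $\int|\chi_i-1_{U_i}|\dd\mu\le Ce^{(2\eta-h)/\e}Z_i$.

(c) By \eqref{cacc} and \eqref{ratebound}, $\int\chi_i^2|\nabla u|^2\dd\mu\le C\Lambda e^{(4\eta-h)/\e}Z_i$. Suppose that $O$ meets $U_i\cap\{H\le m_i+g/2\}$. Then $H\le m_i+h-g/2$ on the connected set $G_O$. So $G_O\subset U_i$, the core in $G_O$ is $B_i$, and $\chi_i=1$ on $G_O$. We apply \eqref{poinc} to these sets $O$. The rest of $U_i$ has $\gamma_i$-measure at most $Ce^{(\eta-g/2)/\e}$. Hence
\begin{equation}\label{var}
\int|u-\bar u_i|^2\dd\gamma_i\le C\Lambda e^{(4\eta-g/2)/\e}.
\end{equation}

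On $2B_i$ the weight $e^{-H/\e}$ varies by a factor of at most $e^{\eta/\e}$. The constant in Moser's local bound is polynomial in this ratio, as the iteration in~\cite[Section 8.6]{GT} shows. With $C_n$ depending only on $n$, we get
\[
\sup_{B_i}|u-\bar u_i|\le Ce^{C_n\eta/\e}\bigl(\|u-\bar u_i\|_{L^2(2B_i,\mathrm d\xi)}+\Lambda/\tau_\e\bigr)\le C\Lambda e^{((C_n+3)\eta-g/4)/\e}\le C\Lambda\omega .
\]
Outside the cores, $u-\sum\bar u_i\varphi_i$ is the sum of two functions. One is $\A$-harmonic with boundary values $O(\Lambda\omega)$, and the maximum principle applies to it. The other is as in (a), with right-hand side bounded by $\Lambda/\tau_\e$. So the sum is $O(\Lambda\omega)$. Finally, $|b_i(u)-\bar u_i|\le C\Lambda\omega$ by (b) and \eqref{var}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:1}}

Let $\nu\ge0$ and $|f|\le1$, and let $u(t)=\exp\bigl(-t[\tau_\e\A+\nu(D-D_0)]\bigr)f$. Then $|u|\le1$. The spectral theorem and \eqref{ultra} give
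\[
|\partial_t^ku|\le C_ke^{C/\e}t^{-k}(1+t^{-n/4}),
\]
with $C$ independent of $k$. We fix $k$ large and apply the Landau--Kolmogorov inequality $\|u'\|_\infty\le C_k\|u\|_\infty^{1-1/k}\|u^{(k)}\|_\infty^{1/k}$ on $[t,\infty)$. This gives $|\partial_tu|\le Ce^{\eta/\e}(1+t^{-2})$. So Lemma~\ref{le:level}(c) applies to $u(t)$ with
\[
\Lambda=Ce^{\eta/\e}(1+\nu)(1+t^{-2}).
\]

The numbers $b_i(t)=b_i(u(t))$ satisfy
\[
b_i'=-\frac{\tau_\e}{Z_i}\E(u,\varphi_i)-\frac\nu{Z_i}\int(D-D_0)u\varphi_i\dd\mu .
\]
Define $(Qb)_i=\sum_{j\ne i}k_{ij}(b_j-b_i)-\nu(D_i-D_0)b_i$. By \eqref{ratebound} and \eqref{flux}, both $b'$ and $Qb$ are bounded by $C(1+\nu)e^{3\eta/\e}$. Applying \eqref{flux} to $u-\sum b_j\varphi_j$, and using Lemma~\ref{le:level}(b,c), we also have $|b'-Qb|\le C(1+\nu)e^{3\eta/\e}\Lambda\omega$. Hence
\[
|b'-Qb|\le C(1+\nu)^2e^{4\eta/\e}\min\{1,\omega(1+t^{-2})\}.
\]
The integral of the minimum over $(0,t)$ is at most $C(\omega^{1/2}+\omega t)$. The matrices $e^{tQ}$ contract the maximum norm, and $b_i(0)=\int f\dd\gamma_i+O(\omega)$. By Duhamel's formula and Lemma~\ref{le:level}(c),
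\begin{equation}\label{mode}
\Bigl|u(t)-\sum_i\varphi_i\,\bigl(e^{tQ}\hat f\bigr)_i\Bigr|\le C(1+\nu)^2(t+t^{-2})e^{-g/(20\e)},\qquad \hat f_i=\int f\dd\gamma_i .
\end{equation}

Now let $U$ solve the backward equation with continuous datum $F$, where $|F|\le1$. Let $(V_i)$ solve the adjoint of \eqref{RD} with $V_i(0)=\int F\dd\gamma_i$. Expand both in the orthonormal Neumann eigenfunctions of $-\Delta$ on $\Omega$. In the mode with eigenvalue $\nu$, the error is bounded by a constant times $e^{-\nu D_0t}$ times the right-hand side of \eqref{mode}. The supremum norms of the eigenfunctions and the counting function of the eigenvalues grow polynomially in $\nu$~\cite{Da}. Summing over the modes gives
\[
\Bigl|U(t)-\sum_i\varphi_iV_i(t)\Bigr|\le C(t+t^{-q})e^{-g/(20\e)} .
\]
All these functions are continuous on $\overline\Omega\times\cX$. Integrating against $\rho^0$ and taking the supremum over $F$ proves Theorem~\ref{th:1}. The same expansion shows that $c_i(t)$ depends continuously on the coefficients and the data, which gives Corollary~\ref{cor:limit}.\qed

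\section{The capacity as a weighted distance}\label{sec:dist}

In this section and the next we assume the hypotheses of Theorem~\ref{th:2}, and we normalize $H^*=0$. We use the following standard facts of tame geometry~\cite{vdD,DM,YC}.
\begin{itemize}
\item[(T1)] In a family of sets defined by subanalytic functions, $\exp$ and $\log$, the number of connected components is bounded. The components are path connected.
\item[(T2)] In a bounded subanalytic family, any two points of a component are joined in it by an arc of bounded length. The arcs of a subanalytic family have length at most $Cr$ in each ball of radius $r$.
\item[(T3)] The part of a $j$-dimensional subanalytic set in a ball of radius $r$ is covered by $C(r/r')^j$ balls of radius $r'\le r$.
\end{itemize}

Let $\Gamma\subset\R^{n+1}$ be the graph of $H$. We identify it with $\cX$, which changes lengths only by a bounded factor. Put $X=\Gamma\cup(\cX\times\{0\})$.

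By Parusi\'nski's theorem~\cite{Pa94}, $X$ has a Lipschitz stratification compatible with $\Gamma$, with $\cX\times\{0\}$ and with one chosen point. It consists of closed subanalytic sets $\emptyset\ne X^0\subset\dots\subset X^n=X$. Each $X^j\setminus X^{j-1}$ is empty or a $j$-dimensional manifold, whose components are the strata, and the prescribed sets are unions of strata. The property we need is the following~\cite[Proposition 1.5]{Pa88}, \cite{Pa94}.
\begin{itemize}
\item[(E)] If $X^{j-1}\subset W\subset X^j$, then every Lipschitz vector field $v$ on $W$ that is tangent to the strata extends to such a field on $X^j$, with Lipschitz constant at most $C\Lip v$.
\end{itemize}
Tangent fields vanish on $X^0$, and their flows preserve each stratum.

For $p\in\Gamma$ put
\[
d_j(p)=\dist(p,X^j),\qquad V(p)=\prod_{j=0}^{n-1}\bigl(\e+d_j(p)\bigr),\qquad
R=\inf_\gamma\int_\gamma e^{H/2\e}\,V^{-1/2}\dd s ,
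\]
where $\gamma$ runs over the rectifiable paths in $\Gamma$ from $A$ to $B$.

\begin{theorem}\label{th:dist}
We have $cL^{-2n}\le R^2\Capa_\e(A,B)\le CL^n$.
\end{theorem}

We prove the upper bound first. The lower bound needs two preparatory steps.

\subsection{The upper bound}

Let $u$ be the weighted distance from $A$, divided by $R$ and truncated at $1$. Then $\E(u)\le CR^{-2}\int_\Xi V^{-1}\dd\xi$.

Fix dyadic numbers $r_0\ge\dots\ge r_{n-1}\ge\e$, and consider the set where $r_j/2\le\e+d_j\le r_j$ for all $j$. It is covered by $C$ balls of radius $r_0$. By (T3) for $X^j$, the part of it in a ball of radius $Cr_{j-1}$ is covered by $C(r_{j-1}/r_j)^j$ balls of radius $Cr_j$. Its volume in $\Xi$ is therefore at most
\[
Cr_{n-1}^n\prod_{j=1}^{n-1}(r_{j-1}/r_j)^j=Cr_0r_1\cdots r_{n-1}.
\]
There are at most $CL^n$ such sets, so $\int V^{-1}\le CL^n$.

\subsection{Truncation of the enthalpy}

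Put $\beta=\e L$ and $K=n+4$. Let $\hat H$ be $H$ truncated to $[-K\beta,K\beta]$, and set
\[
\delta=e^{-\hat H/2\e}\,V^{1/2}\ge\e^{n+2}.
\]
We call $\int_\gamma\mathrm ds/\delta$ the \emph{cost} of $\gamma$, and we let $\hat R$ be the infimum of the costs of paths from $A$ to $B$.

\begin{lemma}\label{le:trunc}
We have $c\e\le\hat R\le2R$. A path from $A$ to $B$ of cost at most $2\hat R$ lies in $\{H<K\beta\}$.
\end{lemma}

\begin{proof}
Every path from $A$ to $B$ meets $\{H\ge0\}$, so it has a piece of length $\e$ on which $H\ge-C\e$. Thus $R,\hat R\ge c\e$. By compactness and (T2), some path of bounded length joins $A$ to $B$ in $\{H\le0\}$, so $\hat R\le C\e^{-n/2}$. On the other hand, a path that meets $\{H\ge K\beta\}$ costs at least $c\e^{1-K/2}=c\e^{-1-n/2}$.

On $\{H\le-K\beta\}$ we have $1/\delta\le\e^2$. Given any path, replace the part between its first and last visit to each component of this set by an arc as in (T2). Elsewhere $\hat H\le H$. Hence $\hat R\le R+C\e^2\le2R$.
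\end{proof}

\subsection{Flows that almost preserve the enthalpy}

We write $\Phi_v^s$ for the flow of a tangent Lipschitz field $v$ on $X$. We call a composition $\Phi$ of flows $\Phi^{s_\alpha}_{v_\alpha}$ \emph{small} if $\sum|s_\alpha|\Lip v_\alpha\le C/L$. Then $\Lip(\Phi-\mathrm{id})\le C/L$, and $\Phi$ preserves $\Gamma$, each $X^j$, and $\cX\times\{0\}$.

On $\Gamma$, the distance to $\cX\times\{0\}$ is $|H|$. So $\Phi$ multiplies each $d_j$, and also $H$, by a factor $1+O(1/L)$. In particular,
\begin{equation}\label{small}
|\hat H\circ\Phi-\hat H|\le C\e,\qquad\delta\circ\Phi\asymp\delta .
\end{equation}

\begin{lemma}\label{le:frame}
Let $p\in\Gamma$, $1\le j\le n$ and $r=d_{j-1}(p)>0$. There are orthonormal vectors $e_1,\dots,e_j$ and tangent fields $v_1,\dots,v_j$ on $X$, supported in $B(p,r)$, such that
\[
|v_i|\le C,\qquad\Lip v_i\le C/r,\qquad|v_i-e_i|\le\tfrac1{10n}\quad\text{on }X\cap B(p,cr).
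\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be a small constant. Since $d_n(p)=0$, there is a first $k\ge j$ with $d_k(p)\le\vartheta d_{k-1}(p)$. Put $r'=d_{k-1}(p)$, so that $\vartheta^nr\le r'\le r$. A point $q\in X^k$ nearest to $p$ has distance at least $r'/2$ from $X^{k-1}$, and so it lies in a stratum of dimension $k$. Choose orthonormal tangent vectors $e_1,\dots,e_j$ at $q$.

By repeated use of (E), the field equal to $e_i$ at $q$ and to $0$ on $X^{k-1}$ extends to $X$ with Lipschitz constant $C_1/r'$, where $C_1$ does not depend on $\vartheta$. On $B(p,\vartheta r')$ the extension differs from $e_i$ by at most $2C_1\vartheta$. Fix $\vartheta$ small, and multiply by a cutoff that equals $1$ on this ball and is supported in $B(p,r')$.
\end{proof}

\subsection{The lower bound}

Here we work in the coordinates $\xi\in\cX$, and we project tangent fields from $\Gamma$ to $\R^n$. Since $H$ is Lipschitz, the projection distorts vectors tangent to strata of $\Gamma$ by a bounded factor only.

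\begin{lemma}\label{le:random}
There is a random map $\Phi:\cX\to\cX$ that satisfies \eqref{small}, $\Lip\Phi\le2$ and $|\Phi-\mathrm{id}|\le C/L$, such that for every $\xi$ the law of $\Phi(\xi)$ has density at most $CL^{2n}/V(\xi)$.
\end{lemma}

\begin{proof}
For each $j\in\{1,\dots,n\}$ and each $r=2^m\e\le C$ with $m\ge0$, take a maximal $(cr/2)$-separated subset of $\{r\le d_{j-1}<2r\}$. Take the fields of Lemma~\ref{le:frame} at its points. Split these points into boundedly many classes such that the supports at different points of a class are disjoint. For each class and each $i\le j$, add up the fields $v_i$ and multiply by $r$.

This produces fields $w_1,\dots,w_M$ with $M\le CL$, which we order by their scales $\e\le r_1\le\dots\le r_M$. They satisfy $|w_\alpha|\le Cr_\alpha$ and $\Lip w_\alpha\le C$. Whenever $d_{j-1}(\xi)\ge\e$, there are $j$ of them, of scale comparable to $d_{j-1}(\xi)$, for which the vectors $w_\alpha(\xi)/r_\alpha$ are uniformly independent.

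As $\Xi$ is Lipschitz, there is a smooth field $\mathbf n$ such that $\xi+s(\mathbf n(\xi)+\zeta)\in\Xi$ for all $\xi\in\cX$, $\zeta\in[-c,c]^n$ and small $s>0$. Set
\[
\Phi=\Phi_{w_M}^{s_M}\circ\dots\circ\Phi_{w_1}^{s_1}\circ\Phi_0,\qquad\Phi_0(\xi)=\xi+\e L^{-2}(\mathbf n(\xi)+\zeta),
\]
where $\zeta\in[-c,c]^n$ and $s_\alpha\in[0,L^{-2}]$ are independent and uniform. The composition of the flows is small, and $\Phi_0$ moves points by $O(\e)$. This gives every assertion except the density bound.

Fix $\xi$, and let $J$ be the number of indices $j$ with $d_{j-1}(\xi)\ge\e$. For $j=1,\dots,J$ in turn, choose one of the $j$ fields above such that $f_j=w_{\alpha_j}(\xi)/r_{\alpha_j}$ has distance at least $c$ from the span of $f_1,\dots,f_{j-1}$. Complete these to a uniformly independent basis with coordinate vectors $f_{J+1},\dots,f_n$. Put $\sigma_j=r_{\alpha_j}s_{\alpha_j}$ for $j\le J$. For $j>J$, let $\sigma_j$ be the component of $\e L^{-2}\zeta$ along $f_j$. Condition on all the other random variables. Then $\sigma$ is uniform in a box of volume at least $cL^{-2n}V(\xi)$.

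The scales increase, so up to the end of the flow of $w_\alpha$ the point has moved by at most $Cr_\alpha/L$. During that flow its velocity is therefore $w_\alpha(\xi)+O(r_\alpha/L)$. The later maps differ from the identity by a map with Lipschitz constant $C/L$. Varying one $\sigma_j$ at a time, we find
\[
\Bigl|\Phi_\sigma(\xi)-\Phi_{\sigma'}(\xi)-\sum_j(\sigma_j-\sigma_j')f_j\Bigr|\le\frac CL|\sigma-\sigma'| .
\]
Thus $\sigma\mapsto\Phi_\sigma(\xi)$ is uniformly bi-Lipschitz, and the density bound follows.
\end{proof}

Take a path $\gamma$ from $A$ to $B$ of cost at most $2\hat R$. It lies in $\{H<K\beta\}$ and leaves the wells of both of its endpoints. So $H\le-h/2$ on the two cores that contain the endpoints. We prolong $\gamma$ to their centres, at an extra cost of $O(\e^2)$.

Let $u$ be smooth, with $u=0$ and $u=1$ on the cores of $A$ and $B$ shrunk by half. Along $\gamma$ we have $H\circ\Phi\le\hat H+C\e$. Hence Lemma~\ref{le:random} gives
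\[
\mathbb E\,|\nabla u|^2(\Phi(\xi))\le CL^{2n}\,\delta(\xi)^{-2}\,\E(u)\qquad\text{for }\xi\in\gamma .
\]
The function $u$ increases by $1$ along $\Phi\circ\gamma$. Therefore
\[
1\le C\int_\gamma\mathbb E\,|\nabla u|(\Phi(\xi))\dd s\le CL^n\hat R\,\E(u)^{1/2}.
\]
By mollification, such functions $u$ approximate the minimizer in $H^1$. So $\Capa_\e(A,B)\ge cL^{-2n}\hat R^{-2}$. Together with $\hat R\le2R$, this completes the proof of Theorem~\ref{th:dist}. The two bounds also show that
\begin{equation}\label{capR}
\Capa_\e(A,B)=\hat R^{-2}L^{O(1)}.
\end{equation}

\section{From the distance to the exponent: proof of Theorem~\ref{th:2}}\label{sec:exp}

\subsection{Paths with boundedly many pieces}

For $a\in X$ and $\lambda>0$ let
\[
F(a,\lambda)=\{p\in\Gamma:|p-a|\le\lambda\delta(p)\}.
\]
By (T1), these compact sets have boundedly many components. We call two points \emph{$(M,\lambda)$-linked} if they are joined by a path made of at most $M$ pieces, each contained in some $F(a,\lambda)$.

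\begin{lemma}\label{le:link}
For $0\le j\le n$ there are constants $M_j,C_j$ with the following property. Let $\gamma$ be a path of cost at most $\ell$. If $j\ge1$, assume that $d_{j-1}\ge\ell L\delta$ on $\gamma$. Then the endpoints of $\gamma$ are $(M_j,C_j\ell L)$-linked.
\end{lemma}

\begin{proof}
We argue by downward induction on $j$.

\emph{Step 1: shortcuts.} Let $\gamma'$ be a path of cost at most $\ell'$. Suppose that some set $Y\subset X$ of at most $C$ points satisfies
\begin{equation}\label{centres}
\dist(\cdot,Y)\le C_*d_j\quad\text{on }\gamma'.
\end{equation}
We claim that the endpoints of $\gamma'$ are $(C,C\ell'L)$-linked.

Consider the boundedly many components of the sets $F(a,C_*\ell'L)$ with $a\in Y$. Follow $\gamma'$. Whenever it meets a component not used before, move inside that component to the last point at which $\gamma'$ visits it. Boundedly many subpaths of $\gamma'$ remain, and their interiors avoid all the components. On them $\dist(\cdot,Y)\ge C_*\ell'L\delta$, so $d_j\ge\ell'L\delta$. If $j=n$ there are no such subpaths, because $d_n=0$. If $j<n$ we apply the case $j+1$ to each of them. This proves the claim.

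For $j=0$ we take $\gamma'=\gamma$ and $Y=X^0$, and we are done.

\emph{Step 2: projection to a slice.} Let $j\ge1$. Let $o$ be a point of $\gamma$ at which $\delta$ is largest, and put $r=d_{j-1}(o)$. The length of $\gamma$ is at most $\ell\delta(o)\le r/L$. It suffices to link each endpoint $p$ to $o$.

Take $v_i,e_i$ from Lemma~\ref{le:frame} at $o$. Let $S$ be the affine subspace through $p$ orthogonal to $e_1,\dots,e_j$, and put $\Phi^s=\Phi_{v_j}^{s_j}\circ\dots\circ\Phi_{v_1}^{s_1}$. For $x\in X$ with $|x-o|$ and $|s|$ below a small multiple of $r$, the map $s\mapsto(e_i\cdot\Phi^s(x))_i-s$ is $\frac12$-Lipschitz. By the contraction principle, for $x\in X\cap B(o,c'r)$ there is a unique small $s(x)$ with
\[
\Pi(x):=\Phi^{s(x)}(x)\in S\cap B(o,cr),\qquad |s(x)|\le2\dist(x,S).
\]
The map $\Pi$ is $C$-Lipschitz, preserves the strata, and fixes the points of $S$.

For $x\in\gamma$ we have $|s(x)|\le2r/L$, so \eqref{small} applies along the flow lines from $x$ to $\Pi(x)$. The flow line from $o$ to $\Pi(o)$ has length at most $C\ell\delta(o)$, and hence it lies in $F(o,C\ell)$. The image $\gamma'$ under $\Pi$ of the part of $\gamma$ between $p$ and $o$ joins $p$ to $\Pi(o)$, and it has cost at most $C\ell$.

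It remains to find $Y$ for $\gamma'$. In $B(o,cr)$ the set $X^j$ is a manifold whose tangent spaces are spanned by $v_1,\dots,v_j$. It is therefore transversal to $S$, and $X^j\cap S\cap B(o,cr)$ is discrete. By (T1) this set has boundedly many points. Let $Y$ be its union with $\{o\}$.

Let $x\in\gamma'$, so that $|x-o|\le Cr/L$. If $d_j(x)>c'r/2$, then $|x-o|\le d_j(x)$. Otherwise a nearest point $x'\in X^j$ lies in $B(o,c'r)$. Then $\Pi(x')\in Y$, and $|x-\Pi(x')|=|\Pi(x)-\Pi(x')|\le Cd_j(x)$. So \eqref{centres} holds, and Step 1 finishes the proof.
\end{proof}

\subsection{A subanalytic family of paths}

We now use $\beta=\e L$ as the small parameter, and we put $L'=\log(1/\beta)=L-\log L$. Define
\[
f=\frac{\hat H(p)}\beta,\qquad W=\frac{(|p-a|+\beta^{K+1})^2}{\prod_{j<n}(\beta+d_j(p))},\qquad G=f+\frac{\log W}{L'} .
\]
The functions $f$ and $W$ are subanalytic in $(\beta,a,p)$. They satisfy $|f|\le K$ and $\beta^C\le W\le\beta^{-C}$. Since $\hat H/\e=Lf$,
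\begin{equation}\label{G}
2\log\frac{|p-a|+\beta^{K+1}}{\delta(p)}=L'G+O(\log L).
\end{equation}

Take a cylindrical cell decomposition of the set $\{(\beta,a,y,w,p):p\in\Gamma,\ y=f,\ w=W\}$, with the variables in this order. For fixed $(\beta,a)$, this decomposes $\Gamma$ into boundedly many cells. Each cell has standard coordinates $(y,\vartheta,\vartheta')$ that range over a product of intervals and points. Here $\vartheta$ is the relative position of $w$ between its lower and upper bounds. Thus $w$ depends only on $(y,\vartheta)$ and is nondecreasing in $\vartheta$. An \emph{elementary arc with centre $a$} is a path in one cell that consists of three straight segments in these coordinates.

Two points in the same component of the intersection of a cell with $\{G\le\Lambda\}$ are joined in that intersection by an elementary arc. To see this, join them by any path in the intersection, and let $\vartheta_*$ be the minimum of $\vartheta$ along it. First lower $\vartheta$ to $\vartheta_*$, then move $(y,\vartheta')$ linearly, and then raise $\vartheta$. Every intermediate value of $y$ occurs on the original path with $\vartheta\ge\vartheta_*$, so $G\le\Lambda$ throughout.

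By (T1), $\{G\le\Lambda\}$ is a union of boundedly many such components of cell intersections. Two points in one component of $\{G\le\Lambda\}$ are therefore joined in it by boundedly many elementary arcs, with arbitrarily small gaps between consecutive arcs.

Fix a large constant $M$. Let $\mathcal P_\beta$ be the set of sequences of at most $M$ elementary arcs, each with its own centre, that lead from $A$ to $B$ with gaps of at most $\beta^{K+1}$. This is a subanalytic family. Set
\[
\alpha(\beta)=\inf_{\mathcal P_\beta}\ \sup G,
\]
where the supremum is taken along the arcs.

\begin{lemma}\label{le:alpha}
We have $2\log\hat R=L'\alpha(\beta)+O(\log L)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:link} with $j=0$, a point of $A$ is $(M_0,\lambda)$-linked to a point of $B$, with $\lambda=CL\hat R\ge c\e$. We have $\beta^{K+1}\le\lambda\delta$. So \eqref{G} gives $L'G\le2\log\hat R+C\log L$ on each piece. Replacing the pieces by elementary arcs gives $L'\alpha\le2\log\hat R+C\log L$.

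Conversely, by \eqref{G} and (T2), an elementary arc on which $G\le\Lambda$ costs at most
\[
L^Ce^{L'\Lambda/2}\int\frac{\mathrm ds}{|p-a|+\beta^{K+1}}\le CL^{C+1}e^{L'\Lambda/2}.
\]
Each gap can be filled at a cost of at most $C\beta^{K+1}\e^{-n-2}\le\e^2$. This is negligible, since $\hat R\ge c\e$.
\end{proof}

\subsection{Asymptotics of the minimax value}

\begin{lemma}\label{le:minimax}
There is $a\in\R$ such that $\alpha(\beta)=a+O(\log L'/L')$.
\end{lemma}

\begin{proof}
\emph{Step 1: the supremum.} For $b\in\mathcal P_\beta$ and a value $y$ taken by $f$ along $b$, let $w(b,\beta,y)$ be the supremum of $W$ over the points of $b$ where $f=y$. Then $\sup G=\sup_y(y+\log w/L')$.

We apply the subanalytic preparation theorem~\cite{Pa94,LR} to $w$. It splits the domain into finitely many subanalytic graphs $y=y_0(b,\beta)$ and bands $y_-(b,\beta)<y<y_+(b,\beta)$. On each band,
\[
w\asymp\tilde w:=c(b,\beta)\,|y-y_c(b,\beta)|^r,
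\]
with $r\in\mathbb Q$, with $c$ and $y_c$ subanalytic, and with $y_c\notin(y_-,y_+)$. Let $w_\pm=\tilde w(y_\pm)$. These values lie between two fixed powers of $\beta$. There are three cases for the supremum of $y+\log\tilde w/L'$ over the band.
\begin{itemize}
\item If $\tilde w$ is nondecreasing, the supremum is the value at $y_+$.
\item If $\tilde w$ is decreasing and $r<0$, the function is convex. The supremum is the value at one of the endpoints.
\item If $\tilde w$ is decreasing and $r>0$, the supremum is at most $y_++\log w_-/L'$. At $y=y_+-(y_+-y_-)/L'$ we have $y_c-y\ge(y_c-y_-)/L'$. So this bound is attained up to $O(\log L'/L')$.
\end{itemize}
Hence there are finitely many subanalytic functions $f_i,W_i$ of $(b,\beta)$, with $|f_i|\le K$ and $\beta^C\le W_i\le\beta^{-C}$ for an integer $C$, such that
\[
\sup G=\max_i\bigl(f_i+\log W_i/L'\bigr)+O(\log L'/L').
\]
Let $\tilde\alpha(\beta)$ be the infimum of this maximum over $b$. It suffices to prove the lemma for $\tilde\alpha$.

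\emph{Step 2: the infimum.} Let $T$ be the closure of the set of points $(\beta,(f_i)_i,(\beta^CW_i)_i)$. It is compact and subanalytic. For all but finitely many $\beta$, its fibre is the closure of the original fibre~\cite{vdD}. So for small $\beta$ we may compute $\tilde\alpha$ on $T$.

By uniformization and resolution of singularities~\cite{Hi,BM}, $T$ is the analytic image of a compact analytic manifold with the following property. On each component where $\beta\not\equiv0$, the functions $\beta$ and $\beta^CW_i$ are locally monomials times units. We discard the other components, and we cover $\{\beta=0\}$ by the inner halves of finitely many charts. In each chart,
\[
\beta=\prod_k|z_k|^{\mu_k},\qquad W_i\asymp\prod_{k:\,\mu_k>0}|z_k|^{\nu_{ik}},\qquad f_i\text{ is Lipschitz}.
\]

Let $z$ lie over a small $\beta$, and let $\kappa\in[\frac12,2]$. For each $k$ with $\mu_k>0$ and $|z_k|<L'^{-2}$, replace $|z_k|$ by $|z_k|^\kappa$. The new point lies over $\beta^\kappa L'^{O(1)}$. One of the modified coordinates is at most a fixed positive power of $\beta$. We multiply it by $L'^{O(1)}$ to obtain a point $z'$ that lies exactly over $\beta^\kappa$. Then
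\[
|z'-z|\le C/L',\qquad\log|z_k'|=\kappa\log|z_k|+O(\log L')\quad\text{when }\mu_k>0.
\]
Since $\log(1/\beta^\kappa)=\kappa L'$, it follows that $\tilde\alpha(\beta^\kappa)\le\tilde\alpha(\beta)+C\log L'/L'$. Using this in both directions gives
\[
|\tilde\alpha(\beta^\kappa)-\tilde\alpha(\beta)|\le C\log L'/L'\qquad\text{for }1\le\kappa\le2.
\]
We sum this estimate along $\beta,\beta^2,\beta^4,\dots$. As $\sum_m\log(2^mL')/(2^mL')\le C\log L'/L'$, we obtain $|\tilde\alpha(\beta')-\tilde\alpha(\beta)|\le C\log L'/L'$ for all $\beta'<\beta$. The lemma follows.
\end{proof}

Lemmas~\ref{le:alpha} and~\ref{le:minimax} give $\hat R^2=\e^{-a}L^{O(1)}$. With \eqref{capR}, this proves Theorem~\ref{th:2}.\qed

\section{Two polynomial enthalpies: proof of Theorem~\ref{th:3}}\label{sec:ex}

In both examples $\min H=-h$ and $\{H<0\}$ has two components. Every point is joined to a global minimum by a path along which $H$ does not increase. In (a), first move $z$ until $z^2=\max(y,0)^3$, and then follow that curve. In (b), first move $w$ and then $p$ to $0$, and then follow $\{p=w=0\}$. So the two components are the only wells.

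\subsection{A continuously varying exponent}

The minima are $(y_0,\pm y_0^{3/2})$ with $y_0^2=3\theta/4$. Laplace's method gives $Z_i\sim\pi(24\theta)^{-1/2}y_0^{-7/2}\e e^{h/\e}$. So the statement on the rates follows from the one on the capacity.

\medskip
\emph{The model problem.} Consider
\[
J(f)=\int_\R\bigl(e^{\theta\sigma}f'^2+e^{(\theta-1)\sigma}f^2\bigr)\dd\sigma,\qquad f_\theta(\sigma)=\frac2{\Gamma(\theta)}\,e^{-\theta\sigma/2}K_\theta(2e^{-\sigma/2}),
\]
where $K_\theta$ is the modified Bessel function. The function $f_\theta$ solves the Euler equation of $J$. It decays faster than any exponential at $-\infty$, together with its derivative. At $+\infty$,
\[
f_\theta=1-\frac{\Gamma(1-\theta)}{\Gamma(1+\theta)}e^{-\theta\sigma}+O(e^{-\sigma}),
\]
and this expansion can be differentiated. Integration by parts gives $J(f_\theta)=I:=\Gamma(1-\theta)/\Gamma(\theta)$. Cutting off $f_\theta$ gives functions equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $J$ arbitrarily close to $I$.

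\medskip
\emph{Scales.} For $y>0$ put $s=y^6/\e$ and $w(y)=(\e/y^3)^{1/2}$, and let
\[
y_*=(\e L/6)^{1/6},\qquad g_*=w(y_*)s'(y_*)=(6^5\e L^7)^{1/12},\qquad P=\frac{\sqrt\pi}4g_*,\qquad Q=\frac{\sqrt{2/\pi}}{g_*} .
\]
Define $s_0=\log(Q/P)=L/6+O(\log L)$, $\sigma=s-s_0$ and $\Theta=P^{1-\theta}Q^\theta$. We must show that $\Capa_\e\sim I\Theta$.

For bounded $\sigma$ we have $y/y_*\to1$ and $y^8/\e\to0$. For fixed $M$, Laplace's method gives
\[
\int_0^2e^{-H/\e}\dd z\sim\mathsf a:=\frac{\sqrt\pi}2we^{\theta s},\qquad
\int_{|z|\le y^{3/2}+Mw}e^{H/\e}\dd z\sim\mathsf r:=\sqrt{\frac\pi2}\,we^{(1-\theta)s}.
\]
Since $Pe^{\theta s_0}=Qe^{(\theta-1)s_0}=\Theta$, we have, uniformly for bounded $\sigma$,
\begin{equation}\label{ladder}
\Bigl(\frac{\mathsf a}2f_y^2+\frac{f^2}{\mathsf r}\Bigr)\dd y=(1+o(1))\,\Theta\,\bigl(e^{\theta\sigma}f_\sigma^2+e^{(\theta-1)\sigma}f^2\bigr)\dd\sigma .
\end{equation}

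\emph{Upper bound.} Take $u=\frac12f(\sigma)\psi(z/w(y_*))$ for $y>0$, and $u=0$ for $y\le0$. Here $f$ is a cutoff of $f_\theta$ as above, and $\psi$ is smooth, odd, bounded by $1$ and equal to $1$ near $+\infty$. Then $u=\pm\frac12$ on the cores. By \eqref{ladder}, $\partial_yu$ contributes at most $(1+o(1))\Theta\int e^{\theta\sigma}f'^2$ to the energy.

For $\partial_zu$, write $z=\zeta w(y_*)$ and use
\[
-H/\e\le(\theta-1)s+2(y/y_*)^3\zeta^2,\qquad (y/y_*)^3\le2+6\max(\sigma,0)/L .
\]
By dominated convergence, the contribution of $\partial_zu$ is at most
\[
(1+o(1))\,\Theta\int e^{(\theta-1)\sigma}f^2\dd\sigma\cdot\frac14\sqrt{\frac\pi2}\int\psi'^2e^{2\zeta^2}\dd\zeta .
\]
The infimum over $\psi$ of the factor after the dot is $1$. Hence $\limsup\Capa_\e/\Theta\le I$.

\medskip
\emph{Lower bound.} Let $u$ be the minimizer with values $\pm\frac12$ on the cores, so that $\E(u)\le C\Theta$. Fix a large $M$. For $y_*/2\le y\le y_0$, let $f_\pm(y)$ be the average of $u\bigl(y,\pm(y^{3/2}+\zeta w(y))\bigr)$ over $|\zeta|\le M$ with weight $e^{-4\zeta^2}$. Put $f=f_+-f_-$, so that $f(y_0)=1$.

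The curves over which we average have slope $O(\sqrt y)$. On them, $(z^2-y^3)^2/\e=4\zeta^2+o(1)$ uniformly. Let $\eta_M$ denote quantities that tend to $0$ as $M\to\infty$. Jensen's inequality gives
\begin{equation}\label{valley}
(1-\eta_M-o(1))\,\mathsf a\,e^{-y^8/\e}(f_\pm')^2\le\int_{\pm z>0}\bigl|\partial_yu+O(\sqrt y)\,\partial_zu\bigr|^2e^{-H/\e}\dd z .
\end{equation}
For $|\sigma|\le M$ we have $y\to0$, and the Cauchy--Schwarz inequality gives $f^2/\mathsf r\le(1+o(1))\int|\partial_zu|^2e^{-H/\e}\dd z$. Let $J_M$ be the form $J$ restricted to $[-M,M]$. Since $f_+'^2+f_-'^2\ge f'^2/2$, \eqref{ladder} and \eqref{valley} yield
\[
(1-\eta_M-o(1))\,\Theta\,J_M(f)\le\E(u),
\]
where $f$ is now regarded as a function of $\sigma$.

The function $\phi(s)=\theta s-y^8/\e$ is concave in $s$. Its chord from $s_0$ to $y_0^6/\e$ has slope tending to $\theta/4$. So $\phi(s)\ge\theta s_0-1+\theta\sigma/5$ on that interval. Moreover $w(y)s'(y)$ increases with $y$. By \eqref{valley},
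\[
|1-f(M)|^2\le C\E(u)\int_{\sigma\ge M,\ y\le y_0}\frac{e^{y^8/\e}}{\mathsf a}\dd y\le C\,\frac{\E(u)}\Theta\,e^{-\theta M/5}\le Ce^{-\theta M/5}.
\]
As $J_M(f)\le C$, we also get $|f(-M)|\le Ce^{\theta M/2}$. Integrating by parts in the bilinear form of $J_M$, we find
\[
J_M(f,f_\theta)=\bigl[e^{\theta\sigma}ff_\theta'\bigr]_{-M}^M=I+\eta_M.
\]
By the Cauchy--Schwarz inequality, $J_M(f)\ge(I+\eta_M)^2/I$. Letting $\e\to0$ and then $M\to\infty$ proves part (a).

\subsection{An iterated logarithm}

The polynomial $H_0=p^4+y^2p^2w^2+w^8$ is homogeneous of degree $8$. We rescale all six variables by $\e^{1/8}$. This multiplies the energy by $\e^{1/2}$. The new weight is at least $e^{-H_0}$ on the whole domain, and it is at most $e^{1-H_0}$ for $|y|\le\e^{-1/40}$. Put
\[
\langle y\rangle=1+|y|,\qquad \mathsf a(y)=\langle y\rangle\log(1+\langle y\rangle).
\]
For every fixed $\kappa>0$ we have $\int_{|y|\le\e^{-\kappa}}\mathrm dy/\mathsf a\asymp\log L$.

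\medskip
\emph{Upper bound.} In polar coordinates, $\mathrm dz$ becomes $\pi^2(y^2+p)\dd p$. Therefore
\[
\int e^{-H_0}\dd z\dd w\le C\int(y^2+|p|)\,e^{-p^4}\min\Bigl\{1,\frac1{|yp|}\Bigr\}\dd p\le C\mathsf a(y).
\]
Take $u=u(y)$, with $u'$ proportional to $1/\mathsf a$ on $|y|\le\e^{-1/40}$ and zero elsewhere. This gives $\Capa_\e\le C\e^{1/2}/\log L$.

\medskip
\emph{Lower bound.} Let $\alpha_1,\alpha_2\in[1,2]$, $\sigma\in[0,1]$ and $\vartheta$ be independent and uniform, with $\vartheta$ in a small fixed cap of the unit sphere of $\R^4$. Consider the random curve
\[
y\mapsto\bigl(y,\ \vartheta\sqrt{y^2+p},\ w\bigr),\qquad p=\alpha_1\langle y\rangle^{-\sigma},\quad w=\alpha_2\langle y\rangle^{\sigma-1},\qquad|y|\le\sqrt{5/6}\;\e^{-1/8}.
\]
For a suitable cap it joins the two cores. Its speed is bounded, $y^2+p\asymp\langle y\rangle^2$, and $H_0\le C$ along it.

Fix $y$. Given $\sigma$, the pair $(p,w)$ is uniform in a rectangle of area $1/\langle y\rangle$. A given point lies in this rectangle for a set of $\sigma$ of measure at most $C/\log(1+\langle y\rangle)$. So $(p,w)$ has density at most $C\langle y\rangle/\log(1+\langle y\rangle)$, and $(z,w)$ has density at most $C/\mathsf a(y)$.

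For an admissible $u$, we integrate $|\nabla u|$ along the curve and take expectations. The Cauchy--Schwarz inequality gives
\[
1\le C\Bigl(\int_{|y|\le\e^{-1/8}}\frac{\mathrm dy}{\mathsf a}\Bigr)\,\e^{-1/2}\E(u)\le C\e^{-1/2}\log L\;\E(u).
\]
Thus $\Capa_\e\asymp\e^{1/2}/\log L$.

If $\tau_\e=\e^aL^be^{h/\e}$, then \eqref{mass} gives $k_{12}=k_{21}\asymp\e^{a'}L^{b'}/\log L$ for some real $a',b'$. This tends to $0$ or to $\infty$, which proves part (b).\qed

\small
\begin{thebibliography}{99}
\bibitem{AMPSV} S.~Arnrich, A.~Mielke, M.~A. Peletier, G.~Savar\'e, and M.~Veneroni. Passing to the limit in a Wasserstein gradient flow: from diffusion to reaction. \emph{Calc. Var. PDE} 44, 2012.
\bibitem{ABM} M.~Assal, J.-F. Bony, and L.~Michel. Metastable diffusions with degenerate drifts. arXiv:2202.02208.
\bibitem{AJV} B.~Avelin, V.~Julin, and L.~Viitasaari. Geometric characterization of the Eyring--Kramers formula. \emph{Comm. Math. Phys.} 404, 2023.
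\bibitem{BG} N.~Berglund and B.~Gentz. The Eyring--Kramers law for potentials with nonquadratic saddles. \emph{Markov Process. Related Fields} 16, 2010.
\bibitem{BM} E.~Bierstone and P.~D. Milman. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67, 1988.
\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein. Metastability in reversible diffusion processes I. \emph{J. Eur. Math. Soc.} 6, 2004.
\bibitem{BGK} A.~Bovier, V.~Gayrard, and M.~Klein. Metastability in reversible diffusion processes II. \emph{J. Eur. Math. Soc.} 7, 2005.
\bibitem{CLR} G.~Comte, J.-M. Lion, and J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44, 2000.
\bibitem{Da} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.
\bibitem{De} L.~Delande. Sharp spectral gap for some degenerate Witten Laplacians. arXiv:2410.21899.
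\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{DM} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84, 1996.
\bibitem{Eck} M.~Eckhoff. Precise asymptotics of small eigenvalues of reversible diffusions in the metastable regime. \emph{Ann. Probab.} 33, 2005.
\bibitem{ET} L.~C. Evans and P.~R. Tabrizian. Asymptotics for scaled Kramers--Smoluchowski equations. \emph{SIAM J. Math. Anal.} 48, 2016.
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 1983.
\bibitem{HN} M.~Herrmann and B.~Niethammer. Kramers' formula for chemical reactions in the context of Wasserstein gradient flows. \emph{Commun. Math. Sci.} 9, 2011.
\bibitem{Hi} H.~Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero. \emph{Ann. of Math.} 79, 1964.
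\bibitem{HKS} R.~Holley, S.~Kusuoka, and D.~Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. \emph{J. Funct. Anal.} 83, 1989.
\bibitem{Kr} H.~A. Kramers. Brownian motion in a field of force and the diffusion model of chemical reactions. \emph{Physica} 7, 1940.
\bibitem{KO} K.~Kurdyka and P.~Orro. Distance g\'eod\'esique sur un sous-analytique. \emph{Rev. Mat. Univ. Complut. Madrid} 10, 1997.
\bibitem{LLS} C.~Landim, J.~Lee, and I.~Seo. Metastability and time scales for parabolic equations with drift 2: the general time scale. arXiv:2402.07695.
\bibitem{LNV} D.~Le Peutrec, F.~Nier, and C.~Viterbo. Bar codes of persistent cohomology and Arrhenius law for $p$-forms. arXiv:2002.06949.
\bibitem{LR} J.-M. Lion and J.-P. Rolin. Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. \emph{Ann. Inst. Fourier} 47, 1997.
\bibitem{MZ} L.~Michel and M.~Zworski. A semiclassical approach to the Kramers--Smoluchowski equation. \emph{SIAM J. Math. Anal.} 50, 2018.
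\bibitem{Mo} T.~Mostowski. Lipschitz equisingularity. \emph{Dissertationes Math.} 243, 1985.
\bibitem{Pa88} A.~Parusi\'nski. Lipschitz properties of semi-analytic sets. \emph{Ann. Inst. Fourier} 38, 1988.
\bibitem{Pa94} A.~Parusi\'nski. Lipschitz stratification of subanalytic sets. \emph{Ann. Sci. \'Ecole Norm. Sup.} 27, 1994.
\bibitem{PSV} M.~A. Peletier, G.~Savar\'e, and M.~Veneroni. From diffusion to reaction via $\Gamma$-convergence. \emph{SIAM J. Math. Anal.} 42, 2010. arXiv:0912.5077.
\bibitem{ST} I.~Seo and P.~Tabrizian. Asymptotics for scaled Kramers--Smoluchowski equations in several dimensions with general potentials. arXiv:1808.09108.
\bibitem{WZ} Y.~Wang and L.~Zhu. An Eyring--Kramers formula for singular wells. arXiv:2611.14603.
\bibitem{YC} Y.~Yomdin and G.~Comte. \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}
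\end{document}
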